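\documentclass[12pt]{article}
\title{An Elementary Proof That the Conditional Wave Function Is Typically GAP-Distributed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\scp}[2]{\langle #1| #2 \rangle}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\maketitle

\begin{abstract}
A quantum system entangled with its environment has a random conditional wave function. Goldstein, Lebowitz, Mastrodonato, Tumulka, and Zangh\`\i\ proved that for a large environment its distribution is typically close to the GAP (or Scrooge) measure of the reduced density matrix. Their proof depends on a covariance inequality for two vectors of a random orthonormal basis, which they obtain from a separate paper that diagonalizes the spherical Radon transform by means of spherical harmonics. We prove this inequality, with its sharp constant, in less than a page, from the distribution of the overlap of two random unit vectors and Bessel's inequality. The result is a self-contained proof of the universality theorem for all bounded measurable test functions, with a slightly smaller error probability and without representation theory. We also deduce its two versions for large subspaces.
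\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the \emph{universality theorem} of Goldstein, Lebowitz, Mastrodonato, Tumulka, and Zangh\`\i\ \cite{GLMTZ}. The theorem concerns a quantum system with reduced density matrix $\rho_1$ that is entangled with a large environment. It says that the distribution $\mu_1$ of the system's conditional wave function typically obeys
\be\label{approx}
\mu_1\approx GAP(\rho_1)\,,
\ee
where $GAP(\rho_1)$ is the Gaussian adjusted projected measure, or Scrooge measure, of \cite{JRW94,GLTZ06}. This fact underlies the use of GAP measures as thermal equilibrium distributions \cite{GLTZ06,ITV26}, and it is a starting point for work on deep thermalization \cite{MHHP26}.

All Hilbert spaces below are complex and finite-dimensional. We write $\sphere(\Hilbert)$ for the unit sphere of $\Hilbert$, $u$ for the uniform probability measure on it, and $\D(\Hilbert)$ for the set of density matrices. The uniform probability measure on the set of orthonormal bases is $u_{ONB}$. A \emph{test function} is a bounded, real, Borel measurable function $f$ on the sphere. We put $\|f\|_\infty=\sup|f|$ and $\mu(f)=\int f\,d\mu$.

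\subsection{Conditional Wave Function}

Let the system and the environment have Hilbert spaces $\Hilbert_1$ and $\Hilbert_2$, of dimensions $d_1$ and $d_2$. Take $\psi\in\sphere(\Hilbert_1\otimes\Hilbert_2)$ and an orthonormal basis $b=\{b_j\}$ of $\Hilbert_2$. The partial inner products $\scp{b_j}{\psi}$ are vectors in $\Hilbert_1$. The \emph{conditional wave function} is obtained by picking $j$ with probability $\|\scp{b_j}{\psi}\|^2$ and normalizing $\scp{b_j}{\psi}$. We denote its distribution by $\mu_1^{\psi,b}$, and the reduced density matrix $\tr_2\ket{\psi}\bra{\psi}$ by $\rho_1^\psi$.

It is convenient to extend each test function $f$ on $\sphere(\Hilbert_1)$ to all of $\Hilbert_1$ by
\be\label{Fdef}
F(v)=\|v\|^2\,f\bigl(v/\|v\|\bigr)\,,\qquad F(0)=0\,.
\ee
Then
\be\label{mu1}
\mu_1^{\psi,b}(f)=\sum_{j=1}^{d_2}F\bigl(\scp{b_j}{\psi}\bigr)\,.
\ee

\subsection{Summary of Results}

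Theorems~\ref{thm1}--\ref{thm4} below are the four theorems of \cite{GLMTZ}, numbered as there. The main theorem comes in two equivalent forms: \eqref{approx} holds for a typical $\psi$ with given reduced density matrix (Theorem~\ref{thm1}), and for a typical basis (Theorem~\ref{thm2}). Theorems~\ref{thm3} and \ref{thm4} are consequences for a typical $\psi$ in a large subspace.

For a random basis, \eqref{mu1} is a sum of identically distributed terms, and the difficulty is to show that they are nearly uncorrelated. Since $f$ is only measurable, it does not help that independent unit vectors are almost orthogonal. What is needed is the inequality
\be\label{covintro}
\bigl|\Cov\bigl(\varphi(b_1),\varphi(b_2)\bigr)\bigr|\leq\frac{\Var_u(\varphi)}{d-1}
\ee
for a random orthonormal basis of $\CCC^d$ and an arbitrary test function $\varphi$. It is due to Goldstein, Lebowitz, Tumulka, and Zangh\`\i\ \cite{GLTZ17}, who derived it by harmonic analysis on the sphere.

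Our contribution is a direct proof of \eqref{covintro}, given in Lemma~\ref{lem:cov}. Choose two unit vectors $y,z$ independently in a random hyperplane. Weighting their joint distribution by $1-|\scp{y}{z}|^2$ makes them exactly independent. This weight is a Hermitian form in each vector, so Bessel's inequality for the Hermitian forms on the hyperplane suffices to finish the proof, however irregular $\varphi$ may be.

\subsection{Remarks}

\begin{itemize}
\item \textit{What is taken from earlier work.} The passage from \eqref{covintro} to Theorems~\ref{thm1}--\ref{thm4} follows the plan of \cite{GLMTZ,GLTZ17}: compute the mean, bound the variance, apply Chebyshev's inequality, and then use canonical typicality and continuity. We prove each of these steps, so that no result of those papers is assumed. The proof of Theorems~\ref{thm1} and \ref{thm2} consists of Lemma~\ref{lem:mean} and Sections~\ref{sec:urho}--\ref{sec:pf1}.

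\item \textit{Origin of the ingredients.} The weighting identity is a complex two-point instance of the Blaschke--Petkantschin formula \cite[Sec.~7.2]{SW08}. The projection kernel that we use is familiar from the reconstruction formula of quantum state tomography \cite{Sco06}. Applying an inequality in each hyperplane and then averaging is in the spirit of Garland's local-to-global method \cite{Gar73}. To our knowledge, the combination of these ideas into a proof of \eqref{covintro} is new.
\end{itemize}

\subsection{Definition of the GAP Measure}

A \emph{standard Gaussian vector} $Z$ in a Hilbert space has, in any orthonormal basis, independent centered complex Gaussian coordinates $Z_j$ with $\EEE|Z_j|^2=1$. Its direction $Z/\|Z\|$ has distribution $u$ and is independent of $\|Z\|$.

For $\rho\in\D(\Hilbert_1)$, let $G(\rho)$ be the centered complex Gaussian measure on $\Hilbert_1$ with covariance $\rho$, that is, the distribution of $\rho^{1/2}Z$. The measure $GAP(\rho)$ arises by multiplying $G(\rho)$ by $\|v\|^2$ and projecting to the unit sphere. In the notation \eqref{Fdef},
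\be\label{GAPdef}
GAP(\rho)(f)=G(\rho)(F)\,.
\ee

\subsection{A Property of the GAP Measure}

The following is a form of \cite[Lemma~1]{GLMTZ}.

\begin{lemma}\label{lem:mean}
If $x$ is uniformly distributed on $\sphere(\Hilbert_2)$, then
\[
GAP(\rho_1^\psi)(f)=d_2\,\EEE\,F\bigl(\scp{x}{\psi}\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_j Z_je_j$ be a standard Gaussian vector in $\Hilbert_2$, with $\{e_j\}$ an orthonormal basis. Then $\scp{Z}{\psi}=\sum_j\overline{Z_j}\,\scp{e_j}{\psi}$ is centered complex Gaussian with covariance $\sum_j\scp{e_j}{\psi}\scp{\psi}{e_j}=\rho_1^\psi$. Write $Z=\|Z\|\,x$. As $F(rv)=r^2F(v)$ for $r\geq0$,
\[
GAP(\rho_1^\psi)(f)=\EEE\,F\bigl(\scp{Z}{\psi}\bigr)=\EEE\|Z\|^2\;\EEE\,F\bigl(\scp{x}{\psi}\bigr)\,,
\]
and $\EEE\|Z\|^2=d_2$.
\end{proof}

\section{Results}

\subsection{GAP Measure From a Typical Wave Function}

Suppose $d_1\leq d_2$. For $\rho_1\in\D(\Hilbert_1)$, let $\mathscr{R}(\rho_1)$ be the set of $\psi\in\sphere(\Hilbert_1\otimes\Hilbert_2)$ with $\rho_1^\psi=\rho_1$. It carries a uniform distribution $u_{\rho_1}$, whose definition is recalled in Section~\ref{sec:urho}.

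\begin{thm}\label{thm1}
Let $1\leq d_1\leq d_2$, let $\rho_1\in\D(\Hilbert_1)$, and let $b$ be an orthonormal basis of $\Hilbert_2$. For every $\varepsilon>0$ and every test function $f\not\equiv0$ on $\sphere(\Hilbert_1)$,
\be
u_{\rho_1}\Bigl\{\psi:\bigl|\mu_1^{\psi,b}(f)-GAP(\rho_1)(f)\bigr|<\varepsilon\|f\|_\infty\Bigr\}\geq1-\frac{4}{\varepsilon^2(d_2+1)}\,.
\ee
\end{thm}

\subsection{GAP Measure From a Typical Basis}

\begin{thm}\label{thm2}
Let $d_1,d_2\geq1$ and $\psi\in\sphere(\Hilbert_1\otimes\Hilbert_2)$. For every $\varepsilon>0$ and every test function $f\not\equiv0$ on $\sphere(\Hilbert_1)$,
\be
u_{ONB}\Bigl\{b:\bigl|\mu_1^{\psi,b}(f)-GAP(\rho_1^\psi)(f)\bigr|<\varepsilon\|f\|_\infty\Bigr\}\geq1-\frac{4}{\varepsilon^2(d_2+1)}\,.
\ee
\end{thm}

In \cite{GLMTZ}, both theorems have the lower bound $1-4/(\varepsilon^2d_2)$ and assume $d_2\geq\max(d_1,4)$. We exclude $f\equiv0$ only because the inequality inside the braces is strict.

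\subsection{GAP Measure From a Typical Basis and a Typical Vector in a Subspace}

For a subspace $\Hilbert_R\subseteq\Hilbert_1\otimes\Hilbert_2$ of dimension $d_R$, let $P_R$ be the projection to it, $\rho_R=P_R/d_R$, and $u_R$ the uniform distribution on $\sphere(\Hilbert_R)$. The trace norm is denoted by $\|\cdot\|_{\tr}$.

\begin{thm}\label{thm3}
Given $\varepsilon,\delta\in(0,1)$, $\Hilbert_1$, and a continuous test function $f$ on $\sphere(\Hilbert_1)$, there is $D_R=D_R(\varepsilon,\delta,d_1,f)$ such that, for all $\Hilbert_2$ and $\Hilbert_R$ with $d_R>D_R$,
\be
u_R\times u_{ONB}\Bigl\{(\psi,b):\bigl|\mu_1^{\psi,b}(f)-GAP(\tr_2\rho_R)(f)\bigr|<\varepsilon\Bigr\}\geq1-\delta\,.
\ee
\end{thm}

\begin{thm}\label{thm4}
Given $\varepsilon,\delta\in(0,1)$, $d_1$, and $\gamma\in(0,1/d_1)$, there are $D_R'=D_R'(\varepsilon,\delta,d_1,\gamma)$ and $r'=r'(\varepsilon,d_1,\gamma)>0$ with the following property. If $\Omega\in\D(\Hilbert_1)$ satisfies $\Omega\geq\gamma I$, if $d_R>D_R'$, and if $\|\tr_2\rho_R-\Omega\|_{\tr}<r'$, then for every test function $f\not\equiv0$,
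\be
u_R\times u_{ONB}\Bigl\{(\psi,b):\bigl|\mu_1^{\psi,b}(f)-GAP(\Omega)(f)\bigr|<\varepsilon\|f\|_\infty\Bigr\}\geq1-\delta\,.
\ee
\end{thm}

In the application to thermal equilibrium, $\Hilbert_R$ is an energy shell and $\Omega$ a canonical density matrix; see \cite[Sec.~2.4]{GLMTZ}.

\section{Proofs}

\subsection{Definition of $u_{\rho_1}$}
\label{sec:urho}

Write $\rho_1=\sum_ip_i\ket{\chi_i}\bra{\chi_i}$ with an orthonormal eigenbasis $\{\chi_i\}$. By the Schmidt decomposition, $\mathscr{R}(\rho_1)$ consists of the vectors $\sum_i\sqrt{p_i}\,\chi_i\otimes\phi_i$ with $\phi_1,\ldots,\phi_{d_1}$ orthonormal in $\Hilbert_2$. As in \cite{GLMTZ}, $u_{\rho_1}$ is the distribution of this vector when the orthonormal system $\{\phi_i\}$ is chosen uniformly. Equivalently, $u_{\rho_1}$ is the distribution of $(I\otimes U)\psi_0$, where $\psi_0$ is any fixed element of $\mathscr{R}(\rho_1)$ and $U$ is a Haar-distributed unitary on $\Hilbert_2$.

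\subsection{Proof of Theorem~\ref{thm2}}

We begin with some standard facts about one random unit vector.

\begin{lemma}\label{lem:moments}
Let $y$ be uniformly distributed on $\sphere(\CCC^n)$.
\begin{itemize}
\item[(a)] If $n\geq2$ and $a$ is a unit vector, then $t=|\scp{a}{y}|^2$ has density $(n-1)(1-t)^{n-2}$ on $[0,1]$.
\item[(b)] For self-adjoint $A$ and $B$,
\be\label{moments}
\EEE\,\scp{y}{A|y}=\frac{\tr A}{n}\,,\qquad
\EEE\bigl[\scp{y}{A|y}\scp{y}{B|y}\bigr]=\frac{\tr A\,\tr B+\tr(AB)}{n(n+1)}\,.
\ee
\end{itemize}
\end{lemma}

\begin{proof}
Write $y=Z/\|Z\|$ with $Z$ standard Gaussian. The $|Z_i|^2$ are independent exponential variables of mean 1, so $(|y_1|^2,\ldots,|y_n|^2)$ is uniform on the simplex. This gives (a), as well as $\EEE|y_i|^2=1/n$ and $\EEE[|y_i|^2|y_j|^2]=(1+\delta_{ij})/(n(n+1))$. Diagonalizing $A$, we obtain (b) for $B=A$, and the general case follows by polarization.
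\end{proof}

The next lemma is the heart of the matter.

\begin{lemma}\label{lem:cov}
Let $d\geq2$, let $x$ be uniform on $\sphere(\CCC^d)$, and, given $x$, let $y$ be uniform on $\sphere(x^\perp)$. For every test function $\varphi$ on $\sphere(\CCC^d)$,
\be\label{cov}
\bigl|\Cov\bigl(\varphi(x),\varphi(y)\bigr)\bigr|\leq\frac{\Var_u(\varphi)}{d-1}\,.
\ee
\end{lemma}

\begin{proof}
Put $n=d-1$ and $g=\varphi-u(\varphi)$. Given $x$, choose a second uniform vector $z\in\sphere(x^\perp)$, independently of $y$, and let $t=|\scp{y}{z}|^2$. By unitary invariance, each of $x,y,z$ has distribution $u$.

\medskip
\noindent\textit{Step 1: The weight $1-t$ makes $y$ and $z$ independent.} We claim that
\be\label{weight}
\EEE\bigl[(1-t)\,g(y)g(z)\bigr]=0\,.
\ee
For $d=2$ this holds because $t=1$. For $d\geq3$, let $Q$ be the joint distribution of $(y,z)$. By Lemma~\ref{lem:moments}(a), $t$ has density $(d-2)(1-t)^{d-3}$ under $Q$ and density $(d-1)(1-t)^{d-2}$ under $u\times u$. Thus the measures
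\[
\frac{d-1}{d-2}\,(1-t)\,Q\qquad\text{and}\qquad u\times u
\]
give $t$ the same distribution. Both are invariant under the compact group of maps $(y,z)\mapsto(Uy,e^{i\theta}Uz)$ with $U$ unitary, whose orbits are the level sets of $t$. Averaging a bounded measurable function of $(y,z)$ over this group changes neither of its two integrals and turns it into a function of $t$. So the two measures are equal, and \eqref{weight} follows from $u(g)=0$.

\medskip
\noindent\textit{Step 2: Bessel's inequality in the hyperplane.} Fix $x$, and consider on $\sphere(x^\perp)$ the symmetric kernel
\[
K(y,z)=n(n+1)\,t-n=n^2-n(n+1)(1-t)\,.
\]
By \eqref{moments} with $A=\ket{y}\bra{y}$ and $B=\ket{z}\bra{z}$, for $w$ uniform on $\sphere(x^\perp)$,
\[
\EEE_w\bigl[K(y,w)K(w,z)\bigr]=n(n+1)(1+t)-2n(n+1)+n^2=K(y,z)\,.
\]
Hence $K$ is the kernel of an orthogonal projection in $L^2(\sphere(x^\perp))$, and therefore
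\be\label{bessel}
\EEE\bigl[K(y,z)\,g(y)g(z)\,\big|\,x\bigr]\leq\EEE\bigl[g(y)^2\,\big|\,x\bigr]\,.
\ee

\medskip
\noindent\textit{Step 3: Averaging over the hyperplane's normal $x$.} Let $h(x)=\EEE[g(y)\,|\,x]$. By \eqref{bessel}, \eqref{weight}, and the conditional independence of $y$ and $z$,
\[
u(g^2)\geq\EEE\bigl[K(y,z)\,g(y)g(z)\bigr]=n^2\,\EEE\bigl[g(y)g(z)\bigr]=n^2\,u(h^2)\,.
\]
The covariance in \eqref{cov} equals $u(gh)$, and the Cauchy--Schwarz inequality gives $|u(gh)|\leq u(g^2)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $b$ have distribution $u_{ONB}$, and put $\varphi(x)=d_2\,F(\scp{x}{\psi})$ for $x\in\sphere(\Hilbert_2)$. By \eqref{mu1} and Lemma~\ref{lem:mean},
\[
\mu_1^{\psi,b}(f)=\frac{1}{d_2}\sum_{j=1}^{d_2}\varphi(b_j)\,,\qquad
\EEE\,\mu_1^{\psi,b}(f)=GAP(\rho_1^\psi)(f)\,.
\]
With $\rho_2=\tr_1\ket{\psi}\bra{\psi}$ we have $|\varphi(x)|\leq d_2\|f\|_\infty\scp{x}{\rho_2|x}$. So \eqref{moments} and $\tr\rho_2^2\leq1$ yield
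\[
\Var_u(\varphi)\leq u(\varphi^2)\leq\frac{2d_2}{d_2+1}\,\|f\|_\infty^2\,.
\]
For $i\neq j$, the pair $(b_i,b_j)$ is distributed like $(x,y)$ in Lemma~\ref{lem:cov}. In the variance of $\sum_j\varphi(b_j)$, the $d_2(d_2-1)$ off-diagonal terms thus contribute at most $d_2\Var_u(\varphi)$, which is the contribution of the diagonal terms. Hence
\[
\Var\bigl(\mu_1^{\psi,b}(f)\bigr)\leq\frac{2}{d_2}\Var_u(\varphi)\leq\frac{4\,\|f\|_\infty^2}{d_2+1}\,,
\]
and Chebyshev's inequality completes the proof.
\end{proof}

The constant in \eqref{cov} is attained: for $\varphi(x)=|x_1|^2$ one finds $h=-g/(d-1)$.

For comparison, the proof of \eqref{cov} in \cite{GLTZ17} diagonalizes the spherical Radon transform $g\mapsto h$. It decomposes $L^2$ of the sphere into irreducible spaces of spherical harmonics, applies Schur's lemma, and computes all the eigenvalues, the nonzero ones being $(-1)^\ell\binom{\ell+d-2}{\ell}^{-1}$ for $\ell\geq0$. Related spectral computations on the real sphere appear in \cite{CCL03,KR11,Gru18}. That method gives the whole spectrum and also covers real Hilbert spaces, but neither is needed for Theorem~\ref{thm2}. The argument above uses no decomposition of $L^2$ and no approximation of $\varphi$ by polynomials.

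Two other approaches should be mentioned. The first arXiv version of \cite{GLMTZ} relies on a limit theorem for submatrices of fixed size of a large Haar unitary. Mok, Haug, Ho, and Preskill \cite{MHHP26} use Weingarten calculus and allow bases drawn from unitary designs; their estimates concern moments of $\mu_1^{\psi,b}$ of a given order rather than arbitrary test functions.

\subsection{Proof of Theorem~\ref{thm1}}
\label{sec:pf1}

\begin{proof}
Write $\psi=(I\otimes U)\psi_0$ as in Section~\ref{sec:urho}. Then $\scp{b_j}{\psi}=\scp{U^{-1}b_j}{\psi_0}$, so $\mu_1^{\psi,b}=\mu_1^{\psi_0,U^{-1}b}$. The basis $U^{-1}b$ has distribution $u_{ONB}$, and the claim is Theorem~\ref{thm2} for $\psi_0$.
\end{proof}

\subsection{Canonical Typicality and Continuity of GAP}

For Theorems~\ref{thm3} and \ref{thm4}, a standard second-moment form of canonical typicality is enough; see \cite{PSW06} for exponential bounds.

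\begin{lemma}\label{lem:can}
For every $r>0$,
\[
u_R\bigl\{\psi:\|\rho_1^\psi-\tr_2\rho_R\|_{\tr}\geq r\bigr\}\leq\frac{d_1^3}{r^2d_R}\,.
\]
\end{lemma}

\begin{proof}
Let $\Delta=\rho_1^\psi-\tr_2\rho_R$. For self-adjoint $B$ on $\Hilbert_1$ with $\tr B^2=1$, the operator $A=P_R(B\otimes I)P_R$ on $\Hilbert_R$ has norm at most 1, and $\tr(B\Delta)=\scp{\psi}{A|\psi}-\tr A/d_R$. By \eqref{moments},
\[
\EEE\bigl[(\tr B\Delta)^2\bigr]\leq\frac{\tr A^2}{d_R(d_R+1)}\leq\frac{1}{d_R}\,.
\]
Summing over a Hilbert--Schmidt orthonormal basis of $d_1^2$ such operators $B$ gives $\EEE\tr\Delta^2\leq d_1^2/d_R$. Now use $\|\Delta\|_{\tr}^2\leq d_1\tr\Delta^2$ and Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\eta>0$, and let $\rho,\Omega$ range over $\D(\Hilbert_1)$.
\begin{itemize}
\item[(a)] For every continuous test function $f$ there is $r>0$ such that $\|\rho-\Omega\|_{\tr}<r$ implies $|GAP(\rho)(f)-GAP(\Omega)(f)|\leq\eta$.
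\item[(b)] For every $\gamma\in(0,1/d_1)$ there is $r=r(\eta,d_1,\gamma)>0$ such that $\Omega\geq\gamma I$ and $\|\rho-\Omega\|_{\tr}<r$ imply $|GAP(\rho)(f)-GAP(\Omega)(f)|\leq\eta\|f\|_\infty$ for all test functions $f$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $F$ is continuous, and $|F(\rho^{1/2}Z)|\leq\|f\|_\infty\|Z\|^2$. By dominated convergence, $GAP(\rho)(f)=\EEE F(\rho^{1/2}Z)$ is continuous in $\rho$. The continuity is uniform because $\D(\Hilbert_1)$ is compact.

(b) Taking $r\leq\gamma/2$ places both $\rho$ and $\Omega$ in the compact set of density matrices $\sigma\geq(\gamma/2)I$. For such $\sigma$, the measure $G(\sigma)$ has Lebesgue density
\[
p_\sigma(v)=\frac{e^{-\scp{v}{\sigma^{-1}|v}}}{\pi^{d_1}\det\sigma}\leq\Bigl(\frac{2}{\pi\gamma}\Bigr)^{d_1}e^{-\|v\|^2}\,.
\]
By dominated convergence and compactness, $\sigma\mapsto\|v\|^2p_\sigma(v)$ is a uniformly continuous map from this set into $L^1(dv)$. The claim follows, since by \eqref{GAPdef}
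\[
\bigl|GAP(\rho)(f)-GAP(\Omega)(f)\bigr|\leq\|f\|_\infty\int\|v\|^2\,\bigl|p_\rho(v)-p_\Omega(v)\bigr|\,dv\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm3} and \ref{thm4}}

Since $d_2\geq d_R/d_1$, applying Theorem~\ref{thm2} to each $\psi$ and averaging gives, for every $s>0$ and every test function $f$,
\be\label{avg}
u_R\times u_{ONB}\Bigl\{(\psi,b):\bigl|\mu_1^{\psi,b}(f)-GAP(\rho_1^\psi)(f)\bigr|\geq s\Bigr\}\leq\frac{4d_1\|f\|_\infty^2}{s^2d_R}\,.
\ee

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $r$ from Lemma~\ref{lem:cont}(a) with $\eta=\varepsilon/2$. The desired inequality holds outside the union of the event in \eqref{avg} with $s=\varepsilon/2$ and the event in Lemma~\ref{lem:can}. This union has probability less than $\delta$ once $d_R$ exceeds
\[
D_R=\frac1\delta\Bigl(\frac{16\,d_1\|f\|_\infty^2}{\varepsilon^2}+\frac{d_1^3}{r^2}\Bigr)\,.\qedhere
\]
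\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Take $r$ from Lemma~\ref{lem:cont}(b) with $\eta=\varepsilon/2$, and let $r'=r/2$. Outside the event in Lemma~\ref{lem:can} with $r'$ in place of $r$, we have $\|\rho_1^\psi-\Omega\|_{\tr}<r$, and hence $|GAP(\rho_1^\psi)(f)-GAP(\Omega)(f)|\leq\varepsilon\|f\|_\infty/2$. Together with \eqref{avg} for $s=\varepsilon\|f\|_\infty/2$, this proves the theorem with
\[
D_R'=\frac1\delta\Bigl(\frac{16\,d_1}{\varepsilon^2}+\frac{d_1^3}{(r')^2}\Bigr)\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCL03} E.~A. Carlen, M.~C. Carvalho, and M.~Loss:
Determination of the spectral gap for Kac's master equation and related stochastic evolution.
\textit{Acta Math.} \textbf{191}, 1--54 (2003). arXiv:math-ph/0109003.

\bibitem{Gar73} H.~Garland:
$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups.
\textit{Ann. of Math.} \textbf{97}, 375--423 (1973).

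\bibitem{GLMTZ} S.~Goldstein, J.~L. Lebowitz, C.~Mastrodonato, R.~Tumulka, and N.~Zangh\`\i:
Universal probability distribution for the wave function of a quantum system entangled with its environment.
\textit{Commun. Math. Phys.} \textbf{342}, 965--988 (2016). arXiv:1104.5482.

\bibitem{GLTZ06} S.~Goldstein, J.~L. Lebowitz, R.~Tumulka, and N.~Zangh\`\i:
On the distribution of the wave function for systems in thermal equilibrium.
\textit{J. Stat. Phys.} \textbf{125}, 1193--1221 (2006).

\bibitem{GLTZ17} S.~Goldstein, J.~L. Lebowitz, R.~Tumulka, and N.~Zangh\`\i:
Any orthonormal basis in high dimension is uniformly distributed over the sphere.
\textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{53}, 701--717 (2017). arXiv:1406.2576.

\bibitem{Gru18} U.~Grupel:
Sampling by intersections with random geodesics.
arXiv:1809.08961 (2018).

\bibitem{ITV26} C.~Igelspacher, R.~Tumulka, and C.~Vogel:
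Grand-canonical typicality.
arXiv:2601.03253 (2026).

\bibitem{JRW94} R.~Jozsa, D.~Robb, and W.~K. Wootters:
Lower bound for accessible information in quantum mechanics.
\textit{Phys. Rev. A} \textbf{49}, 668--677 (1994).

\bibitem{KR11} B.~Klartag and O.~Regev:
Quantum one-way communication can be exponentially stronger than classical communication.
In \textit{Proceedings of STOC 2011}. arXiv:1009.3640.

\bibitem{MHHP26} W.-K. Mok, T.~Haug, W.~W. Ho, and J.~Preskill:
Nature is stingy: Universality of Scrooge ensembles in quantum many-body systems.
arXiv:2601.00266 (2026).

\bibitem{PSW06} S.~Popescu, A.~J. Short, and A.~Winter:
Entanglement and the foundations of statistical mechanics.
\textit{Nature Phys.} \textbf{2}, 754--758 (2006).

\bibitem{SW08} R.~Schneider and W.~Weil:
\textit{Stochastic and Integral Geometry}. Springer (2008).

\bibitem{Sco06} A.~J. Scott:
Tight informationally complete quantum measurements.
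\textit{J. Phys. A} \textbf{39}, 13507--13530 (2006).

\end{thebibliography}

\end{document}
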